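\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\G}{\mathrm G_2}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{A bumpy metrics theorem for K\"ahler classes and $\G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generic Riemannian metric, no closed minimal submanifold has a nonzero Jacobi field. This is false for K\"ahler metrics, because complex submanifolds can move in families. We show that for a generic metric in any K\"ahler class these are the only exceptions, in every dimension and codimension and allowing multiple covers. The analogous statement holds for closed and coclosed $\G$-structures in a fixed cohomology class, for submanifolds of dimension at most five. The proof develops the test variations of Cheng--Karigiannis--Madnick to two higher orders. We then show that a generic K\"ahler metric in complex dimension two or three has a dense union of closed minimal hypersurfaces, although the total volume cannot be varied. We also prove generic results on closed geodesics and on uniqueness of area-minimizing cycles.
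\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed manifold. A metric on $X$ is \emph{bumpy} if every closed minimal submanifold is a nondegenerate critical point of volume. White \cite{W1,W2} proved that a generic metric is bumpy, extending the theorem of Abraham \cite{Ab} and Anosov \cite{An} on closed geodesics. Much of what is known about generic metrics rests on these results. Examples are the density and equidistribution of minimal hypersurfaces \cite{IMN,MNS}, the multiplicity one theorem \cite{Z}, and the existence of infinitely many closed geodesics \cite{R1,R2}.

Here we ask what remains of this theory when the metric must be K\"ahler, with fixed complex structure and K\"ahler class. In complex dimension at least two such metrics are nowhere dense among all metrics, so the results above say nothing about them. The question meets three obstacles. The conformal perturbations commonly used in the proofs destroy the K\"ahler condition. White's conclusion is false, since a line in $\CP^n$ is a degenerate minimal surface for every K\"ahler metric. Finally, the density theorem is proved by increasing the total volume, which is constant on a K\"ahler class.

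Our starting point is an idea of Cheng, Karigiannis, and Madnick \cite{CKM}, which builds on work of Arezzo and Sun \cite{AS1,AS2}. They hold a submanifold fixed and change the ambient calibration by an exact form made from the squared distance to that submanifold. The resulting change in volume is a sum of squares, which vanishes only if the submanifold is calibrated. We use variations of the same kind that vanish to one or two higher orders. At a point that is not calibrated, they change the mean curvature and the Jacobi operator through a \emph{positive definite} endomorphism of the normal bundle. This replaces the conformal perturbations and leads to the following result, stated precisely in Theorem~\ref{thm:main}.

\textbf{Main Theorem.} For a generic metric in a K\"ahler class, every closed connected minimal submanifold is either \emph{complex} or \emph{nondegenerate}. For a generic closed (respectively, coclosed) $\G$-structure in a cohomology class, every closed connected minimal submanifold of dimension at most five is either \emph{associative} (respectively, \emph{coassociative}) or \emph{nondegenerate}.

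We then prove three further statements about a generic metric in a K\"ahler class.
\begin{itemize}
\item In complex dimension two or three, the closed embedded minimal hypersurfaces have dense union. Suitable averages of them converge to a measure whose density is explicitly close to $1$ (Theorem~\ref{thm:dense}).
\item If $X$ is simply connected, there are infinitely many closed geodesics (Theorem~\ref{thm:geod}). The new case is that of $\CP^n$ and of manifolds with the same rational cohomology.
\item Two homologous area-minimizing cycles agree, as varifolds, outside their complex parts (Theorem~\ref{thm:unique}).
\end{itemize}

\begin{rmk}
Generic perturbations of these structures have been used before to study moduli of \emph{calibrated} submanifolds. Joyce did this for singular special Lagrangians \cite{J1} and for associatives \cite{J2}, and Friedman \cite{Fr} for special Lagrangians in non-K\"ahler threefolds. We know of no earlier treatment of general minimal submanifolds in these settings. The plan of our proof, first Sard's theorem and then a separate argument for covers, is White's.
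\end{rmk}

Our results fall short of the Riemannian theory in two places. We obtain only approximate equidistribution, and our test variations have no effect on hypersurfaces of a manifold with $\G$-structure (Remark~\ref{rmk:six}).

Section~\ref{sec:main} constructs the test variations in each geometry and proves the Main Theorem. Section~\ref{sec:further} contains the three applications and some open questions.

\section{A bumpy metrics theorem for calibrated geometries}\label{sec:main}

We first state the property that all three geometries share. We then verify it case by case and deduce the theorem from it.

\subsection{Preliminaries}

Throughout, $X$ is closed and connected, and all structures are smooth. \emph{Generic} means belonging to a residual set in the $C^\infty$ topology. Submanifolds and planes need not be oriented.

\begin{defn}\label{defn:cases}
The symbols $\cG$ and $\cV$, and the range of dimensions $k$, have one of the following meanings.
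\begin{enumerate}[{[1]}]
\item $(X,J)$ has complex dimension $n$, $\cG$ is the set of K\"ahler forms in a fixed class, and $\cV=\{dd^cu: u\in C^\infty(X)\}$. Here $1\le k\le 2n-1$, and a plane is \emph{calibrated} if it is $J$-invariant.
\item $X$ has dimension $7$, $\cG$ is the set of closed $\G$ $3$-forms $\varphi$ in a fixed class, and $\cV$ is the space of exact $3$-forms. Here $1\le k\le5$, and the calibrated planes are the associative $3$-planes.
\item $X$ is oriented of dimension $7$, $\cG$ is the set of closed $\G$ $4$-forms $\psi$ in a fixed class, and $\cV$ is the space of exact $4$-forms. Here $1\le k\le5$, and the calibrated planes are the coassociative $4$-planes.
\end{enumerate}
An immersion is \emph{calibrated} if all of its tangent planes are.
\end{defn}

In each case $\cG$ is open in an affine space modelled on the separable Fr\'echet space $\cV$, so it is a Baire space. Each $\mu\in\cG$ determines a metric $g_\mu$ pointwise, with Levi-Civita connection $\nabla$. For $\eta\in\cV$ put $h(\eta)=\frac{d}{dt}\big|_{t=0}g_{\mu+t\eta}$. For a fixed immersion $f\colon\Sigma\to X$,
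\begin{equation}\label{eq:first}
\frac{d}{dt}\Big|_{t=0}\Vol_{\mu+t\eta}(f)=\frac12\int_\Sigma\tr_\Sigma h(\eta),
\end{equation}
where $\tr_\Sigma$ is the trace over the tangent plane. If $f$ is minimal, its second variation in a normal direction $V$ is $\int\langle LV,V\rangle$, where $L$ is the Jacobi operator. We call $f$ \emph{nondegenerate} if $\ker L=0$.

\begin{thm}\label{thm:main}
In each case of Definition~\ref{defn:cases}, a generic $\mu\in\cG$ has the following property. Every minimal immersion of a closed connected $k$-manifold into $(X,g_\mu)$ is calibrated or nondegenerate.
\end{thm}

The Jacobi fields of a complex submanifold are the holomorphic sections of its normal bundle \cite{Si}. So in case [1] the theorem identifies all Jacobi fields of a generic metric.

Let $S$ be a $k$-dimensional submanifold, properly embedded in a small ball $U\subset X$. Let $\delta$ be the distance to $S$, and put $F=\frac12\delta^2$. As in \cite[Lemma 2.6]{CKM}, along $S$ we have
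\begin{equation}\label{eq:F}
F=0,\qquad \nabla F=0,\qquad \nabla^2F(Y,Z)=\langle Y^\perp,Z^\perp\rangle .
\end{equation}

\begin{prop}[Test variations]\label{prop:test}
There is a continuous function $b\ge0$ of the structure $\mu$ and the $k$-plane $\Pi$, vanishing exactly when $\Pi$ is calibrated, with the following property. If $b>0$ on $S$, then the normal bundle of $S$ carries a smooth positive definite symmetric endomorphism $P$ such that the following holds. For every function $\chi$ and normal field $\xi$ with compact support on $S$, there are $\eta_0,\eta_1,\eta_2\in\cV$, supported in $U$, which satisfy along $S$, for all normal vectors $V$:
\begin{enumerate}[(a)]
\item $\tr_S h(\eta_0)=\chi b$;
\item $\eta_1=O(\delta)$ and $\tr_S\nabla_Vh(\eta_1)=\langle P\xi,V\rangle$;
\item $\eta_2=O(\delta^2)$ and $\tr_S\nabla^2_{V,V}h(\eta_2)=2\chi\langle PV,V\rangle$.
\end{enumerate}
Moreover, $\eta_0$ can be chosen with support in $\{\delta\le\varepsilon\}$, and with $\sup|\eta_0|$ bounded as $\varepsilon\to0$.
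\end{prop}

Part (a) is a local version of the identities in \cite{CKM}. Parts (b) and (c) are what we add. In the proofs we extend $\chi$ and $\xi$ with compact support in a tubular neighbourhood of $S$ inside $U$, and put $\ell=\langle\xi,\nabla F\rangle$. By \eqref{eq:F}, we have $\ell=0$ and $\nabla\ell=\xi$ along $S$. The frames $\{e_a\}$ and $\{\nu_\alpha\}$ are orthonormal, and are tangent and normal to $S$, respectively.

\begin{lemma}\label{lemma:effect}
Let $f\colon\Sigma\to X$ be a minimal immersion of a closed $k$-manifold with $f(\Sigma)\cap U=S$.
\begin{enumerate}[(i)]
\item For $\mu+t\eta_1$, the first variation of the volume of $f$ in the direction $V$ is $\frac t2\int\langle P\xi,V\rangle+O(t^2)$.
\item For $\mu+t\eta_2$, the immersion $f$ is still minimal, has the same induced metric, and has Jacobi operator $L+t\chi P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f_s=\exp_f(sV)$. Apply \eqref{eq:first} to $f_s$ and differentiate at $s=0$. Since $h(\eta_1)$ vanishes along $f$, the result is $\frac12\int\tr_\Sigma\nabla_Vh(\eta_1)$, which gives (i). For (ii), we have $g_{\mu+t\eta_2}=g_\mu+th(\eta_2)+O(\delta^4)$ and $h(\eta_2)=O(\delta^2)$. Hence
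\[
\Vol_{\mu+t\eta_2}(f_s)-\Vol_\mu(f_s)=\frac{ts^2}{4}\int\tr_\Sigma\nabla^2_{V,V}h(\eta_2)+O(s^3)=\frac{ts^2}2\int\chi\langle PV,V\rangle+O(s^3).\qedhere
\]
\end{proof}

\subsection{K\"ahler classes}

We use the convention $d^cu=-du\circ J$ and write $h_u=h(dd^cu)$. This tensor does not depend on the K\"ahler metric, and
\begin{equation}\label{eq:hu}
h_u(Y,Y)=\nabla^2u(Y,Y)+\nabla^2u(JY,JY).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:test} in case {\rm[1]}]
For a plane $\Pi$, define $B\colon\Pi\to\Pi^\perp$ by $BY=(JY)^\perp$, and put
\[
b=\sum_a|Be_a|^2,\qquad P=b\,\mathrm{Id}+2BB^*.
\]
Then $b=0$ exactly when $\Pi$ is $J$-invariant, and $P$ is positive definite otherwise. Take $\eta_j=dd^cu_j$, where
\[
u_0=\chi F,\qquad u_1=F\ell,\qquad u_2=\chi F^2 .
\]
The function $u_j$ is $O(\delta^{j+2})$. By \eqref{eq:F} and the Leibniz rule, for $V$ normal and $Z$ arbitrary we have along $S$
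\begin{align*}
\nabla^2u_0(Z,Z)&=\chi|Z^\perp|^2,\\
\nabla^3u_1(V,Z,Z)&=\langle\xi,V\rangle|Z^\perp|^2+2\langle V,Z\rangle\langle\xi,Z\rangle,\\
\nabla^4u_2(V,V,Z,Z)&=2\chi\big(|V|^2|Z^\perp|^2+2\langle V,Z\rangle^2\big).
\end{align*}
All three expressions vanish for $Z=e_a$. Their sums over $Z=Je_a$ are $\chi b$, $\langle P\xi,V\rangle$, and $2\chi\langle PV,V\rangle$. Since $J$ is parallel, \eqref{eq:hu} gives (a), (b), and (c).

For the last assertion, multiply $u_0$ by $\zeta(\delta/\varepsilon)$, where $\zeta=1$ near $0$ and $\zeta=0$ on $[1,\infty)$. The second derivatives stay bounded, because $u_0=O(\delta^2)$ and $du_0=O(\delta)$.
\end{proof}

\subsection{Closed and coclosed $\G$-structures}

Let $p$ be the degree of $\mu$. By \cite[Lemmas 2.14 and 2.18]{CKM}, in an orthonormal frame we have
\begin{align*}
p=3:&\quad h(\eta)_{il}=\tfrac14(\hat\eta_{il}+\hat\eta_{li})-\tfrac1{18}(\tr\hat\eta)g_{il},&\hat\eta_{il}&=\eta_{iqr}\varphi_{lqr},\\
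p=4:&\quad h(\eta)_{il}=\tfrac1{12}(\hat\eta_{il}+\hat\eta_{li})-\tfrac1{48}(\tr\hat\eta)g_{il},&\hat\eta_{il}&=\eta_{iqrs}\psi_{lqrs}.
\end{align*}
Given a $k$-plane $\Pi$, let $\mu_j$ be the component of $\mu$ in $\Lambda^j\Pi\otimes\Lambda^{p-j}\Pi^\perp$. Then $\tr_\Pi\hat\eta=(p-1)!\sum_jj\langle\eta,\mu_j\rangle$ and $\tr\hat\eta=p!\,\langle\eta,\mu\rangle$. Therefore
\begin{equation}\label{eq:tau}
\tr_\Pi h(\eta)=\langle\eta,\tau\rangle,\qquad\text{where}\quad
\tau=\sum_j\Big(j-\frac k3\Big)\varphi_j\quad\text{or}\quad\tau=\sum_j\Big(j-\frac k2\Big)\psi_j .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:test} in cases {\rm[2]} and {\rm[3]}]
Put
\[
b=\sum_\alpha|\nu_\alpha\hk\tau|^2,\qquad\langle PV,W\rangle=\langle V\hk\tau,W\hk\tau\rangle+\tfrac12b\langle V,W\rangle .
\]
Then $P$ is positive definite if $b>0$, and $b=0$ exactly when $\tau\in\Lambda^p\Pi$. We check that this characterizes calibrated planes.

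Suppose $b=0$. If no coefficient in \eqref{eq:tau} vanishes, then $\mu\in\Lambda^p\Pi$. This is impossible, since $\nu\hk\mu\ne0$ for all $\nu\neq0$. For $k\le5$ three possibilities remain.
\begin{itemize}
\item If $p=3$ and $k=3$, then $\varphi_2=0$. So $\Pi$ is closed under the cross product and is associative.
\item If $p=4$ and $k=2$, then $\psi_2=0$. This is impossible, since $e_1\hk e_2\hk\psi\ne0$.
\item If $p=4$ and $k=4$, then $\psi_3=0$. So $\Pi$ is coassociative, by \cite[Proposition 2.13]{CKM}.
\end{itemize}
Conversely, $\varphi=\varphi_3+\varphi_1$ for an associative plane and $\psi=\psi_4+\psi_2$ for a coassociative plane, so in both cases $b=0$.

Now extend $\tau$ smoothly from $S$ to a neighbourhood. Take $\eta_j=d\beta_j$, where
\[
\beta_0=\chi\,\nabla F\hk\tau,\qquad\beta_1=\tfrac12\big(\ell\,\nabla F\hk\tau+F\,\xi\hk\tau\big),\qquad\beta_2=\chi F\,\nabla F\hk\tau .
\]
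Write $N=\sum_\alpha\nu_\alpha\wedge(\nu_\alpha\hk\tau)$, so that $\langle N,\tau\rangle=b$. By \eqref{eq:F}, at the point $\exp(sV)$ we have, in a parallel frame,
\begin{align*}
d\beta_0&=\chi N+O(s),\\
d\beta_1&=\tfrac s2\big(\xi\wedge(V\hk\tau)+V\wedge(\xi\hk\tau)+\langle\xi,V\rangle N\big)+O(s^2),\\
d\beta_2&=s^2\chi\big(V\wedge(V\hk\tau)+\tfrac12|V|^2N\big)+O(s^3).
\end{align*}
Pairing with $\tau$ and using \eqref{eq:tau} gives (a), (b), and (c). The last assertion follows on multiplying $\beta_0=O(\delta)$ by $\zeta(\delta/\varepsilon)$.
\end{proof}

\begin{rmk}\label{rmk:six}
If $k=6$, then $\varphi=\varphi_3+\varphi_2$ and $\psi=\psi_4+\psi_3$ for every $\Pi$. Hence $\tau\in\Lambda^p\Pi$ and $b\equiv0$. This is why we require $k\le5$.
\end{rmk}

\subsection{Proof of the main theorem}

We use Aronszajn's unique continuation theorem \cite{Ar} in two forms. A Jacobi field on a connected manifold that vanishes on an open set is zero. Two minimal graphs over a connected domain that agree on an open set coincide.

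Call $x\in\Sigma$ a \emph{good point} of an immersion $f$ if $f^{-1}(f(x))=\{x\}$ and $b>0$ at $x$. When $\Sigma$ is closed, good points persist under small changes of $x$, $f$, and $\mu$. Proposition~\ref{prop:test} and Lemma~\ref{lemma:effect} apply in a small ball around the image of a good point.

\begin{lemma}\label{lemma:factor}
Let $f$ be a minimal immersion of a closed connected manifold, and suppose that $f$ is not calibrated. Then $f=f_0\circ\pi$, where $\pi$ is a finite covering and $f_0$ is a minimal immersion with a good point.
\end{lemma}
\begin{proof}
Identify two points of $\Sigma$ if small neighbourhoods of them have images with the same germ. By unique continuation this relation is closed. The quotient is therefore a closed manifold, finitely covered by $\Sigma$, and $f$ descends to an immersion $f_0$ of it. Distinct sheets of $f_0$ share no open subset, so they meet in nowhere dense sets. Thus the points where $f_0$ is injective are dense, and one of them lies in the nonempty open set $\{b>0\}$.
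\end{proof}

For $m\in\mathbb N$, let $Z_m(\mu)$ be the set of minimal immersions $f$ of closed connected $k$-manifolds, up to reparametrization, that satisfy two conditions. First, the volume and the norm of the second fundamental form are at most $m$. Second, there is a point $x$ with
\[
b(x)\ge\tfrac1m,\qquad d_X(f(x),f(y))\ge\tfrac1m\min\{1,d_\Sigma(x,y)\}\quad\text{for all }y\in\Sigma.
\]
The union of the $Z_m(\mu)$ is the set of minimal immersions with a good point.

We recall the standard compactness theorem for immersions with bounded volume and second fundamental form \cite{Br}. Combined with elliptic estimates, it gives the following.
\begin{quote}
$(\ast)$ If $\mu_i\to\mu$ and $f_i\in Z_m(\mu_i)$, then a subsequence converges smoothly, after reparametrization, to some $f\in Z_m(\mu)$.
\end{quote}
Let $D_m$ be the set of $\mu$ for which $Z_m(\mu)$ contains a degenerate immersion. By $(\ast)$, the set $D_m$ is closed.

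\begin{prop}\label{prop:sard}
Let $K\subset\cG$ be compact and let $m\in\mathbb N$. There are a finite-dimensional subspace $E\subset\cV$ and a neighbourhood $O$ of $0$ in $E$ such that, for every $\mu\in K$, the set $\{\eta\in O:\mu+\eta\in D_m\}$ has measure zero. In particular, $D_m$ is nowhere dense.
\end{prop}
\begin{proof}
Fix $\mu\in K$ and $f\in Z_m(\mu)$. For $\mu'$ near $\mu$ and a small normal field $V$ of class $C^{2,\alpha}$, let $\Psi(\mu',V)\in C^{0,\alpha}$ be the $L^2$ gradient of the functional $V\mapsto\Vol_{\mu'}(\exp_fV)$. The zeros of $\Psi$ are the minimal immersions near $f$. At a zero, $D_V\Psi$ is Fredholm of index zero, and it is invertible exactly when the immersion is nondegenerate. Also $D_V\Psi(\mu,0)=L$.

By Lemma~\ref{lemma:effect}(i), the derivative of $\Psi$ at $(\mu,0)$ in the direction $\eta_1$ is $\frac12P\xi$. Since $P$ is invertible, this can be any smooth normal field supported near a good point. By unique continuation, no nonzero element of $\ker L$ is orthogonal to all such fields. Hence there is a finite-dimensional space $E_f\subset\cV$ such that $D\Psi$ maps $E_f\oplus C^{2,\alpha}$ onto $C^{0,\alpha}$. This remains true in a neighbourhood of $(\mu,0)$.

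By $(\ast)$, finitely many such neighbourhoods cover all pairs $(\mu,f)$ with $\mu\in K$ and $f\in Z_m(\mu)$. Let $E$ be the sum of the corresponding spaces $E_f$. By $(\ast)$ again, if $O$ is small then the same neighbourhoods cover all pairs $(\mu+\eta,f)$ with $\mu\in K$, $\eta\in O$, and $f\in Z_m(\mu+\eta)$.

Fix $\mu\in K$. In each neighbourhood, the solutions $(\eta,V)$ of $\Psi(\mu+\eta,V)=0$ form a smooth manifold of dimension $\dim E$. It is separable, because the solutions are smooth. The critical points of its projection to $E$ are the degenerate solutions, so Sard's theorem completes the proof.
\end{proof}

A Jacobi field on a cover need not descend, so covers require a separate argument. For this we use $\eta_2$.

\begin{lemma}\label{lemma:cover}
Let $f$ be a minimal immersion of a closed connected manifold, with a good point $x$. Let $\pi$ be a connected finite covering, possibly the identity. Let $\chi\ge0$ be nonzero and supported near $x$. Then $f\circ\pi$ is a nondegenerate minimal immersion for $\mu+t\eta_2$, for all small $t\ne0$.
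\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:effect}(ii), the Jacobi operator of $f\circ\pi$ is $L+t\chi P$. By unique continuation, the form $\int\chi\langle PV,V\rangle$ is positive definite on $\ker L$. The eigenvalues that vanish at $t=0$ therefore all have positive derivative there. The other eigenvalues stay away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_{m,d}$ be the set of $\mu$ such that some $f\in Z_m(\mu)$ has a degenerate connected cover of degree at most $d$. A closed manifold has only finitely many covers of bounded degree, so $D_{m,d}$ is closed by $(\ast)$. By Lemma~\ref{lemma:factor}, it suffices to show that $D_{m,d}$ is nowhere dense.

By Proposition~\ref{prop:sard}, any nonempty open subset of $\cG$ contains some $\mu\notin D_m$. The elements of $Z_m(\mu)$ are nondegenerate, hence isolated, so there are finitely many of them, say $f_1,\dots,f_r$. On a small neighbourhood $\mathcal N$ of $\mu$, each has a unique continuation $f_i(\mu')$, which still has a good point. By $(\ast)$ we may assume that $Z_m(\mu')\subset\{f_1(\mu'),\dots,f_r(\mu')\}$ for all $\mu'\in\mathcal N$.

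Fix $i$ and a cover $\pi$. The set of $\mu'\in\mathcal N$ for which $f_i(\mu')\circ\pi$ is degenerate is closed in $\mathcal N$. It has empty interior by Lemma~\ref{lemma:cover}, because adding $t\eta_2$ to $\mu'$ does not move $f_i(\mu')$. Thus $D_{m,d}\cap\mathcal N$ lies in a finite union of nowhere dense sets.
\end{proof}

\section{Further observations}\label{sec:further}

In this section we derive the three applications. The first two concern case [1] only.

\subsection{Application to minimal hypersurfaces}

Let $n\in\{2,3\}$, and let $w_p(g)$ be the $p$-th min-max width of a metric $g$ on $X$. We use three facts.
\begin{enumerate}[(W1)]
\item Each $w_p(g)$ is a finite sum $\sum_j m_j\Vol(\Sigma_j)$, with $m_j\in\mathbb N$ and each $\Sigma_j$ a closed connected embedded minimal hypersurface \cite{IMN}.
\item If $g'\le\lambda g$, then $w_p(g')\le\lambda^{(2n-1)/2}w_p(g)$. This is immediate from the definition.
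\item As $p\to\infty$, we have $p^{-1/(2n)}w_p(g)\to a_n\Vol(X,g)^{(2n-1)/(2n)}$, where $a_n>0$ depends only on $n$ \cite{LMN}.
\end{enumerate}

\begin{thm}\label{thm:dense}
Let $n\in\{2,3\}$, and let $\omega$ be generic in its K\"ahler class. Then there is a probability measure $\sigma$ on $X$ which is a weak limit of convex combinations of normalized area measures of closed connected embedded minimal hypersurfaces, and which has the following properties.
\begin{enumerate}[(a)]
\item The support of $\sigma$ is $X$. In particular, the union of these hypersurfaces is dense.
\item We have $\sigma=\rho\,dv$, where $dv$ is the normalized volume measure and
\[
\|\rho\|_{L^{n/(n-1)}(dv)}\le C_n=\frac{2n-1}{n\,2^{(n-1)/n}} .
\]
\end{enumerate}
\end{thm}

Note that $C_2<1.061$ and $C_3<1.05$, while the value $1$ would force $\rho\equiv1$. For $n=2$, part (b) says that $\int(\rho-1)^2\,dv\le\frac18$.

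The method of differentiating the widths along a path of metrics comes from \cite{MNS}. Here we use it together with the fact that the volume is \emph{constant}. For $u\in C^\infty(X)$, let $A_u(\Sigma)$ be the average of $\tr_\Sigma h_u$ over $\Sigma$.

\begin{lemma}\label{lemma:open-dense}
Fix $u$ and $\varepsilon>0$. The set of $\omega\in\cG$ that admit a nondegenerate closed connected embedded minimal hypersurface $\Sigma$ with $A_u(\Sigma)<\varepsilon$ is open and dense.
\end{lemma}
\begin{proof}
Openness follows from the implicit function theorem. Suppose that a nonempty open set $\mathcal N$ misses this set. Every point of an embedded real hypersurface is good. By Lemma~\ref{lemma:cover}, we can make any given minimal hypersurface nondegenerate without changing $A_u(\Sigma)$. Hence
\begin{equation}\label{eq:Aeps}
A_u(\Sigma)\ge\varepsilon
\end{equation}
for every $\omega\in\mathcal N$ and \emph{every} closed connected embedded minimal hypersurface $\Sigma$ of $\omega$.

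Write $\omega_t=\omega+t\,dd^cu$. Choose $T>0$ so that the open set $\mathcal N'=\{\omega:\omega_t\in\mathcal N\text{ for all }t\in[0,T]\}$ is nonempty. For $m,j\in\mathbb N$, consider those $\omega\in\mathcal N'$ for which $\{t\in[0,T]:\omega_t\in D_m\}$ has measure less than $1/j$. They form an open set, because $D_m$ is closed. This set is dense in $\mathcal N'$, by Fubini's theorem and Proposition~\ref{prop:sard} with $K$ the segment $\{\omega_t\}$. By Baire's theorem we can therefore fix $\omega\in\mathcal N'$ such that, for almost every $t$, all closed embedded minimal hypersurfaces of $\omega_t$ are nondegenerate.

By the implicit function theorem and separability, the nondegenerate hypersurfaces lie on countably many smooth branches $t\mapsto\Sigma(t)$. Since they are minimal, \eqref{eq:first} and \eqref{eq:Aeps} give, along each branch,
\[
\frac d{dt}\Vol_{\omega_t}(\Sigma(t))\ge\frac\varepsilon2\Vol_{\omega_t}(\Sigma(t)).
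\]
By (W1), almost all of $[0,T]$ is covered by countably many measurable sets, on each of which $w_p(\omega_t)$ equals one fixed finite sum $\sum_j m_j\Vol_{\omega_t}(\Sigma_j(t))$. By (W2), the function $t\mapsto w_p(\omega_t)$ is Lipschitz. Differentiating at density points of these sets gives $\frac d{dt}w_p\ge\frac\varepsilon2w_p$ almost everywhere. Thus
\[
w_p(\omega_T)\ge e^{\varepsilon T/2}\,w_p(\omega_0)\qquad\text{for all }p.
\]
This contradicts (W3), because $\omega_0$ and $\omega_T$ have the same total volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Lemma~\ref{lemma:open-dense} to a countable $C^2$-dense set of functions $u$ and to $\varepsilon=1/j$. It follows that for generic $\omega$ we have $\inf_\Sigma A_u(\Sigma)\le0$ for every $u$.

Each $\Sigma$ defines a probability measure on the bundle of hyperplanes $\Pi\subset TX$. The closed convex hull of these measures is weakly compact. Since $h_u$ is linear in $u$, the minimax theorem gives a measure $\Lambda$ in this hull with
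\begin{equation}\label{eq:Lambda}
\int\tr_\Pi h_u\,d\Lambda=0\qquad\text{for all }u\in C^\infty(X).
\end{equation}
Let $\sigma$ be the projection of $\Lambda$ to $X$.

(a) Suppose that $\sigma(U)=0$ for a nonempty open set $U$. Choose a Morse function $v$ on $X$ whose critical points all lie in $U$, and put $u=e^{\lambda v}$. If $\nu$ is a unit normal to $\Pi$, then \eqref{eq:hu} gives
\[
\frac{\tr_\Pi h_u}{\lambda e^{\lambda v}}=\tr_\Pi h_v+\lambda\big(2|\nabla v|^2-\langle\nabla v,\nu\rangle^2-\langle\nabla v,J\nu\rangle^2\big)\ge\tr_\Pi h_v+\lambda|\nabla v|^2 .
\]
For large $\lambda$ this is positive outside $U$, contradicting \eqref{eq:Lambda}.

(b) Let $w>0$ be smooth with $\int w^n\,dv=1$. By Yau's theorem \cite{Y}, there is a function $u$ such that $\omega+dd^cu$ is K\"ahler and $(\omega+dd^cu)^n=w^n\omega^n$. Put $g'=g_\omega+h_u$. Given $\Pi$, take a $g_\omega$-unitary basis $e_1,\dots,e_n$ with $e_1\perp\Pi$, and let $c_i=g'(e_i,e_i)$. Hadamard's inequality gives $c_1\cdots c_n\ge w^n$. By the arithmetic--geometric mean inequality,
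\[
\tr_\Pi g'=c_1+2c_2+\dots+2c_n\ge n\,2^{(n-1)/n}w .
\]
By \eqref{eq:Lambda}, the integral of the left side against $\Lambda$ is $2n-1$. Hence $\int w\,d\sigma\le C_n\|w\|_{L^n(dv)}$ for all smooth positive $w$, and (b) follows by duality.
\end{proof}

\begin{rmk}
Real hypersurfaces are never complex, so by Theorem~\ref{thm:main} a generic K\"ahler metric is bumpy in the sense needed in \cite{Z,MN}. Consequently, for $n\in\{2,3\}$, each width $w_p$ is the area of a two-sided embedded minimal hypersurface, possibly disconnected, of multiplicity one and Morse index $p$.
\end{rmk}

\subsection{Application to closed geodesics}

Let $X$ be simply connected. If its rational cohomology ring needs at least two generators, then every metric has infinitely many closed geodesics \cite{GM,VS}. Otherwise, being K\"ahler, $X$ has the rational homotopy type of $\CP^n$. In that case we use the following facts.
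\begin{enumerate}[(G1)]
\item Suppose that all closed geodesics, including iterates, are nondegenerate, and that there are only finitely many prime ones $c_1,\dots,c_r$. Then their average indices $\alpha_i$ are positive, and $\sum_i\gamma_i/\alpha_i$ equals a constant depending only on $n$ \cite{BK,R1}. Here $\gamma_i\in\{\pm1,\pm\frac12\}$ is determined by the parities of the indices of $c_i$ and $c_i^2$.
\item If all closed geodesics are hyperbolic, then there are infinitely many prime ones \cite{Hi}.
\item For $|z|=1$, let $I_z$ be the index of the second variation on complex normal fields along $c$ that are multiplied by $z$ after one period. The average index of $c$ is the mean of $I_z$ over the circle. The form has a kernel exactly when $z$ is an eigenvalue of the linearized Poincar\'e map \cite{Bo}.
\end{enumerate}

\begin{thm}\label{thm:geod}
If $X$ is simply connected, then a generic metric in any K\"ahler class has infinitely many geometrically distinct closed geodesics.
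\end{thm}
\begin{proof}
As in \cite{R1,R2}, the idea is to perturb away the identity in (G1). For each $q$, the set of $\omega$ with at least $q$ distinct nondegenerate prime closed geodesics is open. We show that it is dense.

Suppose that it misses a nonempty open set $\mathcal N$. Call $\omega$ bumpy if all of its closed geodesics are nondegenerate. Bumpy metrics are dense, by Theorem~\ref{thm:main} with $k=1$. Choose a bumpy $\omega\in\mathcal N$ with the largest possible number of prime closed geodesics, say $c_1,\dots,c_r$. Shrink $\mathcal N$ around $\omega$ so that these geodesics persist, with $c_i$ and $c_i^2$ nondegenerate. The $\gamma_i$ are then constant on $\mathcal N$. By (G3) the $\alpha_i$ are continuous, and we may assume that they stay positive. A bumpy metric in $\mathcal N$ has no other prime closed geodesics. So by (G1) and continuity, $\sum_i\gamma_i/\alpha_i$ is constant on $\mathcal N$.

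By (G2), we may assume that the Poincar\'e map of $c_1$ has an eigenvalue $z_0$ on the unit circle. Choose a good point of $c_1$ that lies on no other $c_i$. Perturb $\omega$ by $t\eta_2$ near that point, with $\chi\ge0$ nonzero. All the $c_i$ remain geodesics, and $\alpha_2,\dots,\alpha_r$ do not change.

The second variation along $c_1$ increases by $t\int\chi\langle PV,V\rangle$, so each $I_z(t)$ is nonincreasing in $t$. This added form is positive definite on the kernel at $z_0$ when $t>0$. Hence for small $t>0$ the forms with parameters $(z_0,\pm t)$ are nondegenerate, and $I_{z_0}(-t)>I_{z_0}(t)$. This strict inequality persists for $z$ near $z_0$. By (G3) we get $\alpha_1(-t)>\alpha_1(t)$, so $\sum_i\gamma_i/\alpha_i$ is not constant. This is a contradiction.
\end{proof}

\subsection{Application to area-minimizing cycles}

The next result holds in all three cases of Definition~\ref{defn:cases}, and it allows singularities. It is an analogue of the generic uniqueness theorems of Morgan \cite{Mo} and Ma\~n\'e \cite{Ma}. Like the latter, it rests on differentiability of the minimum value.

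\begin{thm}\label{thm:unique}
For generic $\mu\in\cG$, any two mass-minimizing integral $k$-cycles in the same homology class have varifolds that agree on the set of non-calibrated planes. In particular, if there are no calibrated $k$-planes, then each class has a unique minimizer as a varifold.
\end{thm}
\begin{proof}
For a cycle $T$, put $I_\eta(T)=\int\tr_T h(\eta)\,d\|T\|$. Fix a homology class, $\eta\in\cV$, and $j\in\mathbb N$. Let $\mathcal B$ be the set of $\mu$ that have minimizers $T,T'$ in this class with $|I_\eta(T)-I_\eta(T')|\ge1/j$.

If $\mu_i\to\mu$, then minimizers for $\mu_i$ subconverge weakly to a minimizer for $\mu$, and their masses converge. They therefore converge as varifolds, and so $\mathcal B$ is closed. Along a line $\mu+t\eta$, the least mass $M(t)$ is locally Lipschitz. Wherever $M$ is differentiable, \eqref{eq:first} gives $I_\eta(T)=2M'(t)$ for every minimizer $T$. Hence $\mathcal B$ is nowhere dense.

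Now let the class and $j$ vary, and let $\eta$ run over a countable dense subset of $\cV$. We conclude that, for generic $\mu$, homologous minimizers satisfy $I_\eta(T)=I_\eta(T')$ for all $\eta\in\cV$.

Almost every point of $T$ is regular \cite{Al,DS}. Let $S$ be a small piece of the regular set on which $b>0$, and let $\theta$ and $\theta'$ be the multiplicities of $T$ and $T'$ on $S$. At almost every point of $S$ where $\theta'>0$, the tangent plane of $T'$ is that of $S$. Take $\eta=\eta_0$ supported in $\{\delta\le\varepsilon\}$, and let $\varepsilon\to0$. By Proposition~\ref{prop:test}(a) and dominated convergence,
\[
\int_S\chi\, b\,\theta=\int_S\chi\, b\,\theta'\qquad\text{for all }\chi .
\]
Thus $\theta=\theta'$ almost everywhere on $S$. Exchanging the roles of $T$ and $T'$ completes the proof.
\end{proof}

\subsection{Future questions}

We leave the following problems open.
\begin{itemize}
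\item Can one take $\rho\equiv1$ in Theorem~\ref{thm:dense}? Equation \eqref{eq:Lambda} involves the distribution of the normal directions as well as $\sigma$, so some further information seems to be needed.
\item Does Theorem~\ref{thm:dense} hold for $n\ge4$, with singular hypersurfaces? The deduction from \eqref{eq:Lambda} works in every dimension, and $C_n\to1$ as $n\to\infty$. What is missing is Lemma~\ref{lemma:open-dense}.
\item What replaces Theorem~\ref{thm:main} for hypersurfaces of manifolds with closed or coclosed $\G$-structure? By Remark~\ref{rmk:six}, different test variations are required.
\item Is every branched minimal surface of a generic K\"ahler metric either a complex curve or a branched cover of an immersed surface?
\end{itemize}

\end{document}
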